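\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The arithmetic basilica from one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmad, Benedetto, Cain, Carroll, and Fang proved that every arboreal Galois group
of $z^2-1$ lies in an explicit group of tree automorphisms, the arithmetic basilica group,
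and that equality is decided by the degree of one finite field extension.
We give a short, self-contained proof of their theorem.
It rests on a single $2$-adic linear equation at the nodes of the tree,
and it uses no ramification theory, no generic Galois group,
and no computation of group orders.
\end{abstract}

\maketitle

Let $K$ be a field of characteristic not $2$, with separable closure $\Ks$.
Put $f(z):=z^2-1$, and fix $x_0\in K\smallsetminus\{0,-1\}$.
Since $f$ interchanges $0$ and $-1$, no iterated preimage of $x_0$ equals either of them,
and so each iterated preimage has two distinct preimages of its own in $\Ks$.
The disjoint union $\coprod_{n\geq 0} f^{-n}(x_0)$ is therefore a binary rooted tree,
in which $y$ is joined to $f(y)$. The groups
\[ G_n:=\Gal(K_n/K) \quad\text{and}\quad G_\infty:=\Gal(K_\infty/K), \]
where $K_n:=K(f^{-n}(x_0))$ and $K_\infty:=\bigcup_n K_n$,
act faithfully on the first $n$ levels of this tree and on the whole tree, respectively.
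Identifying the preimage tree with the standard binary tree $T_\infty$
makes them subgroups of $\Aut(T_n)$ and $\Aut(T_\infty)$,
where $T_n$ consists of levels $0$ through $n$.

Such \emph{arboreal Galois groups} go back to Odoni \cite{Odoni}
and are surveyed in \cite{Jones}.
For our polynomial, the finite critical orbit forces $G_\infty$ to have infinite index
in $\Aut(T_\infty)$. Pink \cite{Pink} determined $G_\infty$ when $K=k(t)$ and $x_0=t$.
If $k$ is algebraically closed, it is the closure of the \emph{basilica group}
studied by Grigorchuk and \.{Z}uk \cite{GZ}.
Ahmad, Benedetto, Cain, Carroll, and Fang \cite{ABCCF} then treated arbitrary $K$ and $x_0$.
They introduced the \emph{arithmetic basilica group} $M_\infty\subseteq\Aut(T_\infty)$,
recalled in Definition~\ref{def:M} below, and proved the following result.
In it, $M_n$ is the image of $M_\infty$ in $\Aut(T_n)$, the element $\zeta_8$ is a root of unity
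of order $8$, and isomorphisms are required to come from an identification of the trees.

\begin{mthm}[\cite{ABCCF}]
Let $K$ be any field of characteristic not $2$, and let $x_0\in K\smallsetminus\{0,-1\}$.
\begin{enumerate}
\item The tree of preimages of $x_0$ under $z^2-1$ can be identified with $T_\infty$
so that $G_\infty\subseteq M_\infty$.
\item Each of the following conditions implies the other two:
\begin{enumerate}
\item $G_\infty\cong M_\infty$.
\item $G_5\cong M_5$.
\item $[K(\sqrt{-x_0},\sqrt{1+x_0},\zeta_8):K]=16$.
\end{enumerate}
\end{enumerate}
\end{mthm}

The proof in \cite{ABCCF} labels the tree by repeated corrections,
follows a Galois element through long products of preimages,
and checks by a separate computation that $M_\infty$ is a group.
It then compares the orders of finite quotients with a formula of Pink,
invokes Pink's theorems to identify $M_\infty$ with the Galois group over $\mathbb{Q}(t)$,
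and finds the Frattini subgroup by studying ramification.
Benedetto, Ghioca, Juul, and Tucker \cite{BGJT2} extended the theorem to every $z^2+c$
with periodic critical point. They treat the labeling and the group law in the same way,
and they too pass through Pink's groups.
Adams and Hyde \cite{AH} found the generic groups of all unicritical polynomials
of degree prime to the characteristic, without relying on \cite{Pink},
by means of inertia generators and a semirigidity theorem.

Our proof uses none of these results.
We attach to each preimage $y$ a full compatible system of $2$-power roots of $1+y$.
The Galois action on these systems satisfies one linear equation,
equation~\eqref{eq:main}, which turns out to be equivalent to the definition of $M_\infty$.
Adding two instances of it gives the group law.
Solving it from the root upward produces elements of $M_\infty$.
Reading it at the root gives the inductive step in a proof that $M_\infty$ has four
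topological generators, and this bound yields statement~(2).

Several ingredients are borrowed.
The identity $(1+y)(1-y)=-f(y)$, and the idea of adapting the labels
to a fixed system of roots of unity, come from \cite[Section~1]{ABCCF};
related extractions of roots appear in \cite{HJ,Pagano}.
The use of a Frattini argument is from \cite[Section~5]{ABCCF},
where it is credited to the referee, and is developed further in \cite{BGJT1}.
The commutator identities in Section~\ref{sec:gen} are standard for the basilica group
\cite{GZ}, and the map $\lambda$ used there is a form of the abelianization computed in
\cite[Theorem~2.2.7]{Pink}. We prove everything that we use.
The contribution of this note is equation~\eqref{eq:main} and the direct route that it provides.

In Section~\ref{sec:towers} we label the tree.
In Section~\ref{sec:equation} we derive the linear equation and prove statement~(1).
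Section~\ref{sec:group} establishes the group law, and
Section~\ref{sec:gen} finds generators.
Statement~(2) is proved in Section~\ref{sec:final}, which ends with a supplement on the
finite groups $M_n$.

\section{Towers of square roots}
\label{sec:towers}

The following notation is used throughout.
\begin{tabbing}
\hspace{8mm} \= \hspace{15mm} \= \kill
\> $T_\infty$: \> the tree of finite words in the letters $0,1$, with $x0$ and $x1$ above $x$ \\
\> $\rt$: \> the empty word, which is the root \\
\> $|x|$: \> the length of the word $x$, which is its level \\
\> $\ell(x)$: \> the last letter of a nonempty word $x$, viewed as an integer \\
\> $e$: \> the identity of the pro-$2$ group $\Aut(T_\infty)$
\end{tabbing}
Our letters $0,1$ are the letters $a,b$ of \cite{ABCCF}.

A \emph{tower} is a sequence $u=(u^{(0)},u^{(1)},\ldots)$ of nonzero elements of $\Ks$
in which each term is the square of the next. We say that $u$ \emph{lies over} $u^{(0)}$.
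Every nonzero element of $\Ks$ has a tower over it.
Towers form an abelian group under termwise multiplication,
and $\Gal(\Ks/K)$ acts on this group.
Deleting the first term of $u$ gives a tower $u^{1/2}$ whose square is $u$.
Fix a tower of roots of unity
\[ \zeta:=(1,-1,\zeta_4,\zeta_8,\ldots). \]
The quotient of two towers over the same element is $\zeta^k$ for a unique $k\in\ZZ_2$.

\begin{lemma}
\label{lem:label}
One can assign to each word $x$ a point $[x]\in\Ks$ and a tower $u_x$ over $1+[x]$
so that $[\rt]=x_0$ and, for all words $x$ and letters $s$, we have
$f^{-1}([x])=\{[x0],[x1]\}$ and
\begin{equation}
\label{eq:tower}
(u_{xs0}\,u_{xs1})^2=\zeta^s u_x .
\end{equation}
Moreover, $u_{x0}\,u_{x1}$ lies over $-[x]$.
\end{lemma}

\begin{proof}
Put $[\rt]:=x_0$, and let $u_\rt$ be any tower over $1+x_0$.
We work up the tree. Suppose $[y]$ and $u_y$ have been chosen.
The towers $u_y^{1/2}$ and $(\zeta u_y)^{1/2}$ lie over the two square roots of $1+[y]$,
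which are the two preimages of $[y]$. Name these preimages $[y0]$ and $[y1]$ so that
\begin{equation}
\label{eq:name}
(\zeta^s u_y)^{1/2} \text{ lies over } -[ys] \qquad\text{for } s=0,1 .
\end{equation}
Since $[y1]=-[y0]$, we have
\begin{equation}
\label{eq:norm}
\big(1+[y0]\big)\big(1+[y1]\big)=1-[y0]^2=-[y]\neq 0 .
\end{equation}
Let $u_{y0}$ be any tower over $1+[y0]$.
If $y=\rt$, let $u_{y1}$ be any tower over $1+[y1]$.
Otherwise, write $y=xs$ and put $u_{y1}:=(\zeta^s u_x)^{1/2}/u_{y0}$.
By \eqref{eq:name} for $x$, together with \eqref{eq:norm}, this tower lies over $1+[y1]$,
and \eqref{eq:tower} holds by construction.
The last assertion is \eqref{eq:norm}.
\end{proof}

From now on, we identify $T_\infty$ with the preimage tree by $x\mapsto[x]$.
Each $g\in\Gal(\Ks/K)$ induces the automorphism $\sigma$ of $T_\infty$ for which
$g([x])=[\sigma(x)]$. These automorphisms make up the closed subgroup
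$G_\infty$ of $\Aut(T_\infty)$.

\section{A linear equation on the tree}
\label{sec:equation}

For $\sigma\in\Aut(T_\infty)$, the \emph{parity} of $\sigma$ at $x$ is
$\Par(\sigma,x):=\ell(\sigma(x0))$. Thus $\ell(\sigma(x1))=1-\Par(\sigma,x)$.
An automorphism is determined by its parities, which may be prescribed arbitrarily.
The next definition is that of \cite[Definitions~2.1 and~3.1]{ABCCF}.

\begin{defin}
\label{def:M}
For $\sigma\in\Aut(T_\infty)$ and a word $x$, put
\begin{align*}
Q(\sigma,x)&:=\sum_{i\geq 0}2^i\sum_{s_1,\ldots,s_i\in\{0,1\}}
\Par(\sigma,x0s_10s_2\cdots 0s_i)\in\ZZ_2, \\
P(\sigma,x)&:=(-1)^{\Par(\sigma,x)}
+2\sum_{t\in\{0,1\}}\big(Q(\sigma,x1t)-Q(\sigma,x0t)\big)\in\ZZ_2^\times .
\end{align*}
The set $M_\infty$ consists of those $\sigma$ for which $P(\sigma,x)$ does not depend on $x$.
For such $\sigma$, the common value is denoted $P(\sigma)$.
\end{defin}

The parities at level $m$ are determined by the action on $T_{m+1}$.
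Hence, for $j\geq 1$,
\begin{equation}
\label{eq:depth}
Q(\sigma,x) \text{ and } P(\sigma,x) \text{ modulo } 2^j
\text{ depend only on } \sigma|_{T_{|x|+2j-1}} .
\end{equation}
In particular, both are continuous in $\sigma$, and $M_\infty$ is closed.

\begin{lemma}
\label{lem:main}
Let $\sigma\in\Aut(T_\infty)$, let $p\in\ZZ_2$, and let $q$ be a function from words to $\ZZ_2$.
The equation
\begin{equation}
\label{eq:main}
q(x)+ps=\ell\big(\sigma(xs)\big)+2q(xs0)+2q(xs1)
\end{equation}
holds for all words $x$ and letters $s$ if and only if
$\sigma\in M_\infty$, $p=P(\sigma)$, and $q=Q(\sigma,\cdot)$.
\end{lemma}

\begin{proof}
For $s=0$, the equation reads $q(x)=\Par(\sigma,x)+2q(x00)+2q(x01)$.
The function $Q(\sigma,\cdot)$ satisfies this recursion.
It is the only solution, because substituting the recursion into itself repeatedly
gives the series for $Q(\sigma,x)$.
Now take $q=Q(\sigma,\cdot)$. Subtracting the equation for $s=0$ from that for $s=1$
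shows that the latter says exactly that $p=P(\sigma,x)$.
\end{proof}

Statement~(1) of the Main Theorem follows at once.

\begin{thm}
\label{thm:embed}
Suppose $g\in\Gal(\Ks/K)$ induces $\sigma\in\Aut(T_\infty)$.
Then $\sigma\in M_\infty$, and for every word $x$,
\[ g(\zeta)=\zeta^{P(\sigma)} \quad\text{and}\quad
g(u_x)=\zeta^{Q(\sigma,x)}\,u_{\sigma(x)} . \]
\end{thm}

\begin{proof}
The tower $g(\zeta)$ lies over $1$, and $g(u_x)$ lies over $1+[\sigma(x)]$.
We may therefore write $g(\zeta)=\zeta^p$ and $g(u_x)=\zeta^{q(x)}u_{\sigma(x)}$
with $p,q(x)\in\ZZ_2$.
Given $x$ and $s$, write $\sigma(xs)=ys'$, where $y=\sigma(x)$.
Then $\sigma$ maps $\{xs0,xs1\}$ onto $\{ys'0,ys'1\}$, so applying $g$ to \eqref{eq:tower} gives
\[ \zeta^{2q(xs0)+2q(xs1)}\,(u_{ys'0}\,u_{ys'1})^2=\zeta^{ps+q(x)}\,u_y . \]
By \eqref{eq:tower} again, $(u_{ys'0}\,u_{ys'1})^2=\zeta^{s'}u_y$.
Comparing exponents yields \eqref{eq:main}, and Lemma~\ref{lem:main} applies.
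\end{proof}

\section{The group law}
\label{sec:group}

\begin{thm}
\label{thm:group}
The set $M_\infty$ is a closed subgroup of $\Aut(T_\infty)$. For $\sigma,\tau\in M_\infty$, we have
\[ P(\sigma\tau)=P(\sigma)P(\tau) \quad\text{and}\quad
Q(\sigma\tau,x)=Q\big(\sigma,\tau(x)\big)+P(\sigma)Q(\tau,x) . \]
\end{thm}

\begin{proof}
Let $(p,q)$ and $(p',q')$ solve \eqref{eq:main} for $\sigma$ and $\tau$, respectively.
Write $\tau(xs)=\tau(x)s'$. The equation for $\sigma$ at $\tau(x)$ and $s'$,
and $p$ times the equation for $\tau$ at $x$ and $s$, are
\begin{align*}
q\big(\tau(x)\big)+ps'&=\ell\big(\sigma\tau(xs)\big)
+2q\big(\tau(xs0)\big)+2q\big(\tau(xs1)\big), \\
pq'(x)+pp's&=ps'+2pq'(xs0)+2pq'(xs1).
\end{align*}
Their sum says that $(pp',\,q\circ\tau+pq')$ solves \eqref{eq:main} for $\sigma\tau$.
By Lemma~\ref{lem:main}, we have $\sigma\tau\in M_\infty$, and both formulas hold.
Finally, $e\in M_\infty$, and $\sigma^{-1}=\lim_{m}\sigma^{2^m-1}$ lies in $M_\infty$
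because $M_\infty$ is closed.
\end{proof}

Call a word \emph{free} if it is $\rt$ or $1$, or if it ends in $0$.
The remaining words are those of the form $xs1$.
For $c\in\ZZ_2$, write $\lfloor c/2\rfloor$ for whichever of $c/2$ and $(c-1)/2$ lies in $\ZZ_2$.

\begin{lemma}
\label{lem:free}
Let $p\in\ZZ_2^\times$, and choose $q(x)\in\ZZ_2$ arbitrarily for each free word $x$.
Then there is some $\sigma\in M_\infty$ with $P(\sigma)=p$ and with
$Q(\sigma,x)=q(x)$ for all free $x$.
\end{lemma}

\begin{proof}
Extend $q$ to all words, by induction on the length, using
\begin{equation}
\label{eq:solve}
q(xs1)=\left\lfloor\frac{q(x)+ps}{2}\right\rfloor-q(xs0).
\end{equation}
Define $\sigma$ by $\Par(\sigma,x)\equiv q(x)\pmod 2$.
Since $p$ is odd, $\ell(\sigma(xs))\equiv q(x)+ps\pmod 2$.
Thus \eqref{eq:solve} is \eqref{eq:main}, and Lemma~\ref{lem:main} applies.
\end{proof}

For $\sigma\in M_\infty$, define
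\[ \lambda(\sigma):=\big(Q(\sigma,\rt),\;Q(\sigma,0)+Q(\sigma,1)\big)\in\ZZ_2^2 . \]
Every $\tau$ fixes $\rt$ and permutes the nodes $0$ and $1$, so Theorem~\ref{thm:group} gives
$\lambda(\sigma\tau)=\lambda(\sigma)+P(\sigma)\lambda(\tau)$.
Hence $\lambda$ is a continuous homomorphism on $B:=\ker P$, and
\[ \psi:M_\infty\to V:=(\ZZ/2\ZZ)^2\times(\ZZ/8\ZZ)^\times, \qquad
\psi(\sigma):=\big(\lambda(\sigma)\bmod 2,\;P(\sigma)\bmod 8\big) \]
is a continuous homomorphism to an elementary abelian group of order $16$.
It is surjective by Lemma~\ref{lem:free}, and it factors through $M_5$ by \eqref{eq:depth}.

\section{Generators of the arithmetic basilica}
\label{sec:gen}

For $\sigma_0,\sigma_1\in\Aut(T_\infty)$, let $(\sigma_0,\sigma_1)$ be the automorphism
$sx\mapsto s\sigma_s(x)$. For sets $X,Y$ of automorphisms, $X\times Y$ denotes the set of such pairs.
The basilica group is generated by the automorphisms $\alpha,\beta$ defined recursively by
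\[ \alpha(0x)=1x,\qquad \alpha(1x)=0\beta(x),\qquad \beta=(e,\alpha). \]
These rules give
\begin{equation}
\label{eq:rules}
\alpha^2=(\beta,\beta) \quad\text{and}\quad \alpha^{-1}(e,\tau)\alpha=(\tau,e)
\quad\text{for all }\tau\in\Aut(T_\infty).
\end{equation}
They also show that $\alpha$ has parity $1$ exactly at the words $11\cdots1$ of even length,
including $\rt$, and that $\beta$ has parity $1$ exactly at those of odd length.
For $\sigma=\alpha$ or $\beta$, it follows that $Q(\sigma,x)=\Par(\sigma,x)$ and
\[ P(\sigma,x)=1-2\Par(\sigma,x)+2\Par(\sigma,x11)=1 . \]
Thus $\alpha,\beta\in B$, with $\lambda(\alpha)=(1,0)$ and $\lambda(\beta)=(0,1)$.
Below we use powers with exponents in $\ZZ_2$, which in a pro-$2$ group
are defined as limits of integer powers.

\begin{thm}
\label{thm:gen}
The group $B=\ker P$ is topologically generated by $\alpha$ and $\beta$.
\end{thm}

\begin{proof}
Let $N:=\{\sigma\in B:\lambda(\sigma)=(0,0)\}$, and let $D$ be the closure of the
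commutator subgroup of $\langle\alpha,\beta\rangle$.
If $\sigma\in B$ has $\lambda(\sigma)=(i,j)$, then $\sigma\in\alpha^i\beta^jN$.
It therefore suffices to show that $N\subseteq D$.

\medskip

\textbf{Step 1}. We claim that $D\times D\subseteq D$.
Let $w$ lie in the commutator subgroup of the free group on two letters.
Since $\beta=(e,\alpha)$ and $\alpha^2=(\beta,\beta)$, the group $D$ contains
\[ w(\beta,\alpha^2)=\big(w(e,\beta),\,w(\alpha,\beta)\big)=\big(e,\,w(\alpha,\beta)\big). \]
Taking closures gives $\{e\}\times D\subseteq D$.
Conjugating by $\alpha$ gives $D\times\{e\}\subseteq D$, by \eqref{eq:rules}.

\medskip

\textbf{Step 2}. We claim that $N\subseteq D\cdot(N\times N)$.
Let $\sigma\in N$. Since $Q(\sigma,\rt)=0$, the parity of $\sigma$ at the root is $0$,
and so $\sigma=(\sigma_0,\sigma_1)$ for some $\sigma_0,\sigma_1$.
Definition~\ref{def:M} gives $Q(\sigma_s,x)=Q(\sigma,sx)$ and $P(\sigma_s,x)=P(\sigma,sx)=1$,
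whence $\sigma_0,\sigma_1\in B$. At the root, equation~\eqref{eq:main} reads
\[ s=s+2Q(\sigma,s0)+2Q(\sigma,s1), \]
so the second coordinate of $\lambda(\sigma_s)$ vanishes.
The first coordinates satisfy $Q(\sigma,0)+Q(\sigma,1)=0$, because $\sigma\in N$.
Thus $\lambda(\sigma_0)=(k,0)$ and $\lambda(\sigma_1)=(-k,0)$ for some $k\in\ZZ_2$.
By \eqref{eq:rules}, the commutator $\gamma:=\alpha^{-1}\beta\alpha\beta^{-1}\in D$
equals $(\alpha,\alpha^{-1})$. Therefore
\[ \gamma^{-k}\sigma=(\alpha^{-k}\sigma_0,\;\alpha^k\sigma_1)\in N\times N . \]

\medskip

\textbf{Step 3}. Let $U_n$ be the group of automorphisms acting trivially on $T_n$,
so that $U_0=\Aut(T_\infty)$ and $U_n\times U_n=U_{n+1}$.
Certainly $N\subseteq DU_0$. If $N\subseteq DU_n$, then Steps~2 and~1 give
\[ N\subseteq D\cdot(DU_n\times DU_n)=D\cdot(D\times D)\cdot U_{n+1}=DU_{n+1} . \]
Hence $N\subseteq\bigcap_n DU_n=D$, since $D$ is closed.
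\end{proof}

\begin{cor}
\label{cor:frat}
If $H\subseteq M_\infty$ is a closed subgroup with $\psi(H)=V$, then $H=M_\infty$.
\end{cor}

\begin{proof}
The group $\ZZ_2^\times$ is topologically generated by $-1$ and $3$,
and both are values of $P$ by Lemma~\ref{lem:free}.
By Theorem~\ref{thm:gen}, then, $M_\infty$ is topologically generated by four elements.

Suppose $H\neq M_\infty$. As $H$ is closed, its image in some $M_n$ is a proper subgroup.
Since $M_n$ is a finite $2$-group, that image lies in a subgroup of index $2$.
So there is a nontrivial continuous homomorphism $\chi:M_\infty\to\{\pm1\}$ that is trivial on $H$.
The image of $(\psi,\chi):M_\infty\to V\times\{\pm1\}$ then contains $V\times\{1\}$ properly,
and hence is the whole group. This is impossible, because an elementary abelian group
of order $32$ cannot be generated by four elements.
\end{proof}

\section{When the Galois group is the arithmetic basilica}
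\label{sec:final}

We can now prove statement~(2) of the Main Theorem, together with the two further
equivalent conditions of \cite[Theorem~5.5]{ABCCF}.

\begin{thm}
\label{thm:criterion}
Let $L:=K(\sqrt{-x_0},\sqrt{1+x_0},\zeta_8)$. These five conditions are equivalent.
\begin{enumerate}
\item $[L:K]=16$.
\item $G_\infty\cong M_\infty$.
\item $G_n\cong M_n$ for every $n\geq 1$.
\item $G_5\cong M_5$.
\item $[K_5:K]=|M_5|$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $g\in\Gal(\Ks/K)$ induces $\sigma\in G_\infty$, and write $\lambda(\sigma)=(i,j)$.
By Theorem~\ref{thm:embed},
\[ g(u_\rt)=\zeta^i\,u_\rt,\qquad g(u_0u_1)=\zeta^j\,u_0u_1,\qquad g(\zeta)=\zeta^{P(\sigma)} . \]
The towers $u_\rt$ and $u_0u_1$ lie over $1+x_0$ and $-x_0$.
Thus $g$ multiplies $\sqrt{1+x_0}$ by $(-1)^i$, multiplies $\sqrt{-x_0}$ by $(-1)^j$,
and sends $\zeta_8$ to $\zeta_8^{P(\sigma)}$.
So $g$ is the identity on $L$ exactly when $\psi(\sigma)$ is trivial, and consequently
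\begin{equation}
\label{eq:degree}
|\psi(G_\infty)|=[L:K].
\end{equation}

If (1) holds, then $\psi(G_\infty)=V$ by \eqref{eq:degree}, and
Corollary~\ref{cor:frat} gives $G_\infty=M_\infty$, proving (2).
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are clear.
If (5) holds, then the inclusion $G_5\subseteq M_5$ given by Theorem~\ref{thm:embed} is an equality.
Since $\psi$ is surjective and factors through $M_5$, we obtain $\psi(G_\infty)=V$,
and (1) follows from \eqref{eq:degree}.
\end{proof}

The proof of the Main Theorem is complete.

\begin{remark}
Suppose that $K$ contains all $2$-power roots of unity and that $[L:K]=4$.
Then $G_\infty\subseteq B$ by Theorem~\ref{thm:embed}, and $|\psi(G_\infty)|=4$ by \eqref{eq:degree}.
The proof of Corollary~\ref{cor:frat}, applied to the two-generator group $B$, gives $G_\infty=B$.
Taking $K=\overline{k}(t)$ and $x_0=t$, we recover Pink's description
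of the geometric group of $z^2-1$.
\end{remark}

The Main Theorem concerns the image $M_n$ of $M_\infty$.
In \cite[Definition~3.1]{ABCCF}, the group $M_n$ is also described by congruences,
and in \cite[Theorem~5.5]{ABCCF}, condition~(5) appears as $[K_5:K]=2^{25}$.
Although neither fact was needed above, both follow quickly from Lemma~\ref{lem:free}.

\begin{prop}
\label{prop:finite}
Fix $n\geq 1$, and put $j(x):=\lceil (n-|x|)/2\rceil$.
For $\tau\in\Aut(T_\infty)$, we have $\tau|_{T_n}\in M_n$ if and only if
\begin{equation}
\label{eq:cong}
P(\tau,x)\equiv P(\tau,\rt)\pmod{2^{j(x)}} \quad\text{whenever } |x|<n .
\end{equation}
Moreover,
\[ \log_2|M_n|=n-1+\Big\lceil\frac n2\Big\rceil
+\sum_{m=1}^{n-1}2^{m-1}\Big\lceil\frac{n-m}{2}\Big\rceil , \]
and in particular $|M_5|=2^{25}$.
\end{prop}

\begin{proof}
By the \emph{data} of $\tau$ we mean the odd residue $P(\tau,\rt)\bmod 2^{j(\rt)}$
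together with the residues $Q(\tau,x)\bmod 2^{j(x)}$ for all free $x$ with $|x|<n$.
By \eqref{eq:depth}, the restriction $\tau|_{T_n}$ determines both the data
and whether \eqref{eq:cong} holds.

Conversely, if \eqref{eq:cong} holds, then the data determine $\tau|_{T_n}$.
Indeed, the proof of Lemma~\ref{lem:main} shows that \eqref{eq:main} holds at $x$
with $q=Q(\tau,\cdot)$ and $p=P(\tau,x)$, and hence so does \eqref{eq:solve}.
Since $j(xs1)=j(xs0)=j(x)-1$, induction on the length recovers $Q(\tau,y)\bmod 2^{j(y)}$
for every $y$ with $|y|<n$. Reducing modulo $2$ recovers $\Par(\tau,y)$.

By Lemma~\ref{lem:free}, every choice of data comes from an element of $M_\infty$,
and such elements satisfy \eqref{eq:cong}.
This proves the first assertion and puts $M_n$ in bijection with the possible data.
The residue of $P$ contributes $\lceil n/2\rceil-1$ binary digits,
the words $\rt$ and $1$ together contribute $n$,
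and each of the $2^{m-1}$ words of length $m$ ending in $0$ contributes $\lceil (n-m)/2\rceil$.
For $n=5$, the total is $2+5+(2+4+4+8)=25$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
Ophelia Adams and Trevor Hyde,
Profinite iterated monodromy groups of unicritical polynomials,
preprint, 2025. Available at \texttt{arXiv:2504.13028}.

\bibitem{ABCCF}
Faseeh Ahmad, Robert L.\ Benedetto, Jennifer Cain, Gregory Carroll, and Lily Fang,
The arithmetic basilica: a quadratic PCF arboreal Galois group,
\emph{J.\ Number Theory} \textbf{238} (2022), 842--868.
Numbering follows the September 2021 revision of \texttt{arXiv:1909.00039}.

\bibitem{BGJT1}
Robert L.\ Benedetto, Dragos Ghioca, Jamie Juul, and Thomas J.\ Tucker,
Specializations of iterated Galois groups of PCF rational functions,
2023. Available at \texttt{arXiv:2309.00840}.

\bibitem{BGJT2}
Robert L.\ Benedetto, Dragos Ghioca, Jamie Juul, and Thomas J.\ Tucker,
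Arboreal Galois groups of postcritically finite quadratic polynomials: the periodic case,
2024. Available at \texttt{arXiv:2411.06745}.

\bibitem{GZ}
Rostislav I.\ Grigorchuk and Andrzej \.{Z}uk,
On a torsion-free weakly branch group defined by a three state automaton,
\emph{Internat.\ J.\ Algebra Comput.}\ \textbf{12} (2002), 223--246.

\bibitem{HJ}
Spencer Hamblen and Rafe Jones,
Roots of unity and higher ramification in iterated extensions,
2022. Available at \texttt{arXiv:2211.02087}.

\bibitem{Jones}
Rafe Jones,
Galois representations from pre-image trees: an arboreal survey,
\emph{Publ.\ Math.\ Besan\c{c}on} (2013), 107--136.

\bibitem{Odoni}
R.\ W.\ K.\ Odoni,
The Galois theory of iterates and composites of polynomials,
\emph{Proc.\ London Math.\ Soc.\ (3)} \textbf{51} (1985), 385--414.

\bibitem{Pagano}
Carlo Pagano,
The size of arboreal images, I: exponential lower bounds for PCF and unicritical polynomials,
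2021. Available at \texttt{arXiv:2104.11175}.

\bibitem{Pink}
Richard Pink,
Profinite iterated monodromy groups arising from quadratic polynomials,
preprint, 2013. Available at \texttt{arXiv:1307.5678}.

\end{thebibliography}

\end{document}
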